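\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cIc}{{\mathcal I^{\mathrm c}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mom}{{\boldsymbol m}_4}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Smallest singular value and limit eigenvalue distribution\\
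of $XJX^*$: a short proof of the theorems of Bose and Hachem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $N\times n$ matrix with i.i.d.\ centered complex entries of
variance $1/n$ and fourth moment $\cO(n^{-2})$, where $N/n\to\gamma$. Under a
non-degeneracy condition on the entries, Bose and Hachem bounded the smallest
singular value of $XAX^*-z$ from below for well-conditioned $A$, and found the
limit spectral distribution of $XJX^*$, where $J$ is the cyclic shift. We give
short proofs of both theorems under the original assumptions, by removing one
row of $X$ from the matrix $X^*X-zA^{-1}$. In the first part, one estimate on
off-diagonal blocks replaces the analysis of compressible and incompressible
vectors. In the second part, the log potential is regularized at the single
scale $n^{-1/10}$, and the limit is read from an algebraic system. No limit
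singular value distribution has to be constructed.
\end{abstract}

\section{Introduction and the main results}

Let $N=N^{(n)}$ be positive integers such that
$\gamma_n=N/n\to\gamma\in(0,\infty)$. Let $X=[x_{ij}]\in\CC^{N\times n}$ be
random and let $A\in\CC^{n\times n}$ be deterministic. Both matrices depend on
$n$, and so may the law of the $x_{ij}$. We work under the three assumptions of
Bose and Hachem~\cite{BH}.

\begin{assumption}\label{a1}
The $x_{ij}$ are i.i.d., with $\EE x_{00}=0$, $\EE|x_{00}|^2=1/n$, and
$n^2\EE|x_{00}|^4\le\mom$ for a constant $\mom$.
\end{assumption}

\begin{assumption}\label{a2}
The spectral norms $\|A\|$ and $\|A^{-1}\|$ are bounded in $n$.
\end{assumption}

\begin{assumption}\label{a3}
The number $\vartheta=1-\sup_n|n\EE x_{00}^2|$ is positive.
\end{assumption}

No density is assumed. As in~\cite{BH}, the sequence $(\gamma_n)$ and the bounds
in Assumptions~\ref{a2} and~\ref{a3} are regarded as fixed, and the dependence
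of constants on them is not displayed. We write
$s_0(T)\ge\dots\ge s_{p-1}(T)$ for the singular values of
$T\in\CC^{p\times p}$.

\begin{theorem}\label{th:sn}
Under Assumptions~\ref{a1}--\ref{a3}, for each $z\ne0$ there is a constant
$c=c(z,\mom)$ such that, for all $n$ and all $t>0$,
\[
\PP\left[s_{N-1}(XAX^*-z)\le t\right]
\le c\bigl(n^{35/2}t^{1/2}+n^{-1/8}\bigr).
\]
\end{theorem}

This contains \cite[Th.~1]{BH}, which asserts a bound
$c(n^\alpha t^{1/2}+n^{-\beta})$ for some $\alpha,\beta>0$, after intersecting
the event with $[\|X\|\le C]$. The proof in~\cite{BH} produces $\alpha=81/88$
and $\beta=1/22$. Our $\alpha$ is worse and our $\beta$ is better. Their values
play no role in what follows.

Now let $J=[\mathbf 1_{i-j=1\bmod n}]\in\RR^{n\times n}$, and let $\mu_n$ be the
empirical distribution of the $N$ eigenvalues of $XJX^*$. This matrix is the
cyclic one-step sample autocovariance matrix of a white noise. The function
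\[
g(u)=\frac{u}{u+1}(1-\gamma+2u)^2
\]
is an increasing bijection from $[0\vee(\gamma-1),\gamma]$ onto
$[r_-^2,r_+^2]$, where $r_-^2=0\vee((\gamma-1)^3/\gamma)$ and
$r_+^2=\gamma(\gamma+1)$. Let $\bmu$ be the rotationally invariant probability
measure on $\CC$ that gives the disc $\{|z|\le r\}$ the mass
\[
F(r)=\begin{cases}
0\vee(1-\gamma^{-1}) & \text{if } 0\le r\le r_-,\\
\gamma^{-1}g^{-1}(r^2) & \text{if } r_-\le r\le r_+,\\
1 & \text{if } r\ge r_+.
\end{cases}
\]
The main result is \cite[Th.~2]{BH}:

\begin{theorem}\label{th:main}
Under Assumptions~\ref{a1} and~\ref{a3}, $\mu_n$ converges weakly to $\bmu$ in
probability.
\end{theorem}

The original proof of Theorem~\ref{th:sn} adapts the method of
Vershynin~\cite{V} to a linearization of size $N+n$. Removing a column of $X$
there leaves a minor of $A^{-1}$ that may be singular, and much of the work
comes from this. The original proof of Theorem~\ref{th:main} then constructs the
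limit singular value distribution of $XJX^*-z$, by a comparison with Gaussian
entries, Gaussian calculus, and a fixed point argument. It continues with a
uniform integrability argument and a second passage to the limit.

Yao and Yuan~\cite{YY} extended this line of proof to non-cyclic shifts, and
Gaussian stationary processes are treated in~\cite{BH2}. Gaussian lagged
matrices had been studied earlier by diagrammatic methods~\cite{NT}. There are
now general results on polynomials in Gaussian matrices~\cite{CKMYZ} and in
matrices whose entries have bounded densities~\cite{Han}, as well as a second
moment method for variance profiles~\cite{HanSong}. These last three works
exclude atomic entry laws, and do not cover the theorems above.

Both proofs below use the $n\times n$ matrix
\begin{equation}\label{eq:M}
M=X^*X-zA^{-1}=\sum_{i=0}^{N-1}x_i^*x_i-zA^{-1},
\end{equation}
where the $x_i$ are the \emph{rows} of $X$. Three observations shorten the
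argument. First, removing a row of $X$ leaves $A$ intact, so the new matrix is
of the same kind as $M$. Second, all the delocalization that we need follows
from one crude lower bound on off-diagonal blocks. Third, if the regularization
parameter is tied to $n$, then the equation for the resolvent needs to be solved
only at parameter zero, where it is explicit. The same equation bounds the
number of small singular values.

Several ingredients are borrowed. Nets of sparse vectors and the averaging over
rows come from~\cite{LPRT,RV}. The plan of delocalizing an inverse before
studying its quadratic form is that of~\cite{V,BH}. Lemma~\ref{lm:quad} is a
version of the quadratic Littlewood--Offord inequality of Costello, Tao and
Vu~\cite{CTV}, proved by their method, which rests on G\"otze's
decoupling~\cite{Go}. Hermitization is due to Girko~\cite{Gi}, and cutting it at
a scale depending on $n$ goes back to Bai~\cite{Bai}. We differentiate the
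regularized potential as in~\cite{FZ,BH}. The resolvent computation is a
$2\times2$ block version of the one of Silverstein and Bai~\cite{SB}, in the
quaternionic notation of the physics literature (see~\cite{NT}).

No result of these papers is used as a black box. Besides elementary facts, we
quote only the three classical inequalities stated in Section~\ref{sec:tech}.
Theorem~\ref{th:sn} is proven in Section~\ref{sec:sn}, and
Theorem~\ref{th:main} in Sections~\ref{sec:main} and~\ref{sec:res}.

\subsubsection*{Notations}

Indices start from zero, and $[p]=\{0,\dots,p-1\}$. Submatrices and subvectors
are written $T_{\cI,\mathcal J}$ and $v_\cI$, and $T_{i,\cdot}$ is a row of $T$.
The norm $\|\cdot\|$ is the Euclidean or the spectral norm, $\|\cdot\|_\infty$
is the largest modulus of a coordinate, $\|\cdot\|_\HS$ is the Hilbert--Schmidt
norm, and $\|\cdot\|_1$ is the trace norm. The Lebesgue measure on $\CC$ is
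$dz$. The letter $c$ denotes positive constants independent of $n$, which may
change from line to line. In all proofs, $n$ is large enough.

\section{Proof of Theorem~\ref{th:sn}: smallest singular value}\label{sec:sn}

\subsection{Outline of proof}

Let $z\ne0$. When the inverses exist, put
\[
G=(XAX^*-z)^{-1}\qquad\text{and}\qquad R_i=(M-x_i^*x_i)^{-1}.
\]
Multiplying out, one checks that
\begin{equation}\label{eq:ids}
zG=XM^{-1}X^*-I,\qquad zM^{-1}=AX^*GXA-A,\qquad
(1+x_iR_ix_i^*)\,x_iM^{-1}=x_iR_i .
\end{equation}
The first and the third identities give
\begin{equation}\label{eq:row}
|z|\,\|G_{i,\cdot}\|\le1+\|X\|^2\frac{\|R_i\|}{|1+x_iR_ix_i^*|}.
\end{equation}
Set $k=4\lfloor n^{9/10}\rfloor$. We call a square matrix $R$ \emph{spread} if
it has $k$ rows, each of which contains $k$ entries of modulus at least
$n^{-14}\|R\|$. We shall see that $R_i$ and $G$ are spread with high
probability. The first fact makes the denominator in~\eqref{eq:row} unlikely to
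be small, so that few rows of $G$ are large. The second fact then shows that $G$
is not large.

\subsection{Technical results}\label{sec:tech}

For a real random variable $\eta$, let
$\cL(\eta,s)=\sup_{b\in\RR}\PP[|\eta-b|\le s]$. We use the following
inequalities.
\begin{itemize}
\item \emph{Paley--Zygmund.} If $\eta\ge0$ and $0<\EE\eta^2<\infty$, then
$\PP[\eta>\EE\eta/4]\ge\frac9{16}(\EE\eta)^2/\EE\eta^2$.
\item \emph{Kolmogorov--Rogozin}~\cite{Ro}. For independent real $\eta_j$ and
$s>0$, we have
$\cL(\sum_j\eta_j,s)\le C\bigl(\sum_j(1-\cL(\eta_j,s))\bigr)^{-1/2}$, where $C$
is universal.
\item \emph{Efron--Stein} \cite[\S3.1]{BLM}. If $f$ and the $f_i$ are square
integrable functions of independent variables, and $f_i$ does not depend on the
$i$th variable, then $\var f\le\sum_i\EE|f-f_i|^2$.
\end{itemize}

\begin{lemma}\label{lm:lin}
There are $\varepsilon,c>0$ with the following property. Let the $\xi_j$ be
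independent copies of $x_{00}$, or of $\bar x_{00}$. Let $w$ be a deterministic
vector with at least $\ell\ge1$ coordinates of modulus at least $\theta>0$. Then
\[
\cL\Bigl(\Re\sum_jw_j\xi_j,\ \theta/n\Bigr)
\le(1-\varepsilon)\wedge c\,\ell^{-1/2}.
\]
\end{lemma}

\begin{proof}
Suppose $|w_j|\ge\theta$. The variable $\eta=\sqrt n\,\Re(w_j\xi_j)/|w_j|$ is
centered, has variance $\sigma^2\ge(1-|n\EE x_{00}^2|)/2\ge\vartheta/2$, and
satisfies $\EE\eta^4\le\mom$. For $b\in\RR$, the Paley--Zygmund inequality
applied to $(\eta-b)^2$ gives
\[
\PP[|\eta-b|>\sigma/2]\ge\frac9{16}\,\frac{(\sigma^2+b^2)^2}{8(\mom+b^4)}
\ge\frac{9\vartheta^2}{512\,\mom}=:\varepsilon .
\]
Since $\sigma/2\ge n^{-1/2}$, we get
$\cL(\Re(w_j\xi_j),\theta/n)\le1-\varepsilon$. The first bound follows by
conditioning on the other variables, and the second by the Kolmogorov--Rogozin
inequality.
\end{proof}

\subsection{The inverses are spread}

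The next statement covers both $G$ and $R_i$.

\begin{proposition}\label{pr:spread}
Let $Z$ be a $p\times m$ matrix of independent copies of $x_{00}$, or of
$\bar x_{00}$, where $p/n$ and $m/n$ are bounded away from $0$ and $\infty$. Let
$T=ZSZ^*+B$, where $S$ and $B$ are deterministic, and $\|S\|$, $\|S^{-1}\|$,
$\|B\|$ are bounded. Then
\[
\PP\left[T\text{ is invertible and }T^{-1}\text{ is not spread}\right]\le c/n .
\]
\end{proposition}

\begin{proof}
We first show that, with probability at least $1-c/n$,
\begin{equation}\label{eq:block}
\|T\|\le cn^2,\quad\text{and}\quad
\|T_{\cIc,\cI}\,u\|\ge\tfrac12n^{-3}\|u\|\quad
\text{for all }\cI\subset[p]\text{ with }|\cI|=k\text{ and all }u\in\CC^{\cI}.
\end{equation}
The first bound holds because
\begin{equation}\label{eq:norm}
\PP[\|Z\|>n]\le n^{-2}\EE\|Z\|_\HS^2\le c/n .
\end{equation}
Fix $\cI$ and a unit vector $u\in\CC^p$ supported by $\cI$, so that
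$\|u\|_\infty\ge k^{-1/2}$. The $m$ coordinates of $Z^*u$ are independent. By
Lemma~\ref{lm:lin}, one of them has modulus greater than $1/(n\sqrt k)$, except
with probability at most $(1-\varepsilon)^m$. In that case $w=SZ^*u$ satisfies
$\|w\|_\infty\ge c/(n\sqrt{km})\ge n^{-2}$. The vector $w$ depends only on the
rows of $Z$ indexed by $\cI$. Given these rows, the variables
$(Tu)_i=Z_{i,\cdot}w+(Bu)_i$, $i\notin\cI$, are independent. By
Lemma~\ref{lm:lin} again,
\[
\PP\left[\|(Tu)_{\cIc}\|\le n^{-3}\right]
\le(1-\varepsilon)^m+(1-\varepsilon)^{p-k}\le e^{-cn}.
\]
By the usual volume bound, the unit sphere of $\CC^\cI$ has an $n^{-6}$-net with
at most $(3n^6)^{2k}$ points. Over all $\cI$, this makes at most
$p^k(3n^6)^{2k}=e^{o(n)}$ points. The union bound now gives~\eqref{eq:block},
because $n^{-6}\|T\|\le\frac12n^{-3}$ when $\|T\|\le cn^2$.

Assume that $T$ is invertible and satisfies~\eqref{eq:block}, and let $v$ be the
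$j$th column of $T^{-1}$. We claim that at least $k$ coordinates of $v$ have
modulus at least $n^{-6}\|v\|_\infty$. If not, choose $\cI$ of size $k$
containing $j$ and the indices of all such coordinates. Then $(Tv)_{\cIc}=0$,
and therefore
\[
\tfrac12n^{-3}\|v\|_\infty\le\|T_{\cIc,\cI}\,v_\cI\|
=\|T_{\cIc,\cIc}\,v_{\cIc}\|
\le cn^2\sqrt p\;n^{-6}\|v\|_\infty\le cn^{-7/2}\|v\|_\infty ,
\]
which is impossible. Since $T^*=ZS^*Z^*+B^*$ satisfies the same hypotheses as
$T$, the claim also holds for the rows of $T^{-1}$, outside another event of
probability at most $c/n$.

Some entry of $T^{-1}$ has modulus at least $\|T^{-1}\|/p\ge n^{-2}\|T^{-1}\|$.
Its column contains $k$ entries of modulus at least $n^{-8}\|T^{-1}\|$. The row
of each of these contains $k$ entries of modulus at least $n^{-14}\|T^{-1}\|$.
\end{proof}

\subsection{Handling the denominator in~\eqref{eq:row}}

\begin{lemma}\label{lm:quad}
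Let $R\in\CC^{n\times n}$ be deterministic, non-zero and spread, and let $x$ be
a row of $X$. Then
\[
\PP\left[|1+xRx^*|\le n^{-17}\|R\|\right]\le ck^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $s=n^{-17}\|R\|$ and $\theta=n^{-14}\|R\|/2$. Write $R=H_0+\imath H_1$ with
$H_0,H_1$ Hermitian. By the pigeonhole principle, one of these two matrices, say
$H$, has $k/2$ rows that each contain $k/2$ entries of modulus at least
$\theta$. Let $\cI$ index $k/4$ of these rows. Then each row of $H_{\cI,\cIc}$
contains at least $k/4$ such entries. As $xHx^*$ is the real or the imaginary
part of $xRx^*$, it is enough to bound $\PP[|xHx^*-b|\le s]$ for $b\in\RR$.

Let $u=x_\cI$ and $v=x_{\cIc}$. Let $x'$ be obtained from $x$ by replacing $v$
with an independent copy $v'$. The Cauchy--Schwarz inequality with respect to
$u$, followed by a subtraction, gives
\[
\PP[|xHx^*-b|\le s]^2
\le\PP\left[|xHx^*-b|\le s,\ |x'H(x')^*-b|\le s\right]
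\le\PP\left[|\Re(uw)-b'|\le s\right],
\]
where $w=H_{\cI,\cIc}(v-v')^*$, and $b'$ depends on $(v,v')$ only.

By Lemma~\ref{lm:lin}, applied conditionally on $v'$, we have
$\PP[|w_i|\le\theta/n]\le ck^{-1/2}$ for each $i\in\cI$. By Markov's inequality,
at least $k/8$ coordinates of $w$ have modulus greater than $\theta/n$, except
with probability at most $ck^{-1/2}$. Fix $(v,v')$ for which this holds. Since
$s\le\theta/n^2$, Lemma~\ref{lm:lin} applied to $u$ bounds the conditional
probability of $[|\Re(uw)-b'|\le s]$ by $ck^{-1/2}$. Hence the right hand side
of the last display is at most $ck^{-1/2}$.
\end{proof}

\subsection{Theorem~\ref{th:sn}: end of proof}

The bound of the theorem is trivial for $t>n^{-35}$, and small $n$ are covered
by the choice of $c$. So we have to show that
\begin{equation}\label{eq:sn}
\PP\left[s_{N-1}(XAX^*-z)\le n^{-35}\right]\le cn^{-1/8}.
\end{equation}
Assume first that $G$, $M^{-1}$ and all the $R_i$ exist almost surely. Apply
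Proposition~\ref{pr:spread} with $S=I$, $B=-zA^{-1}$, and $Z$ equal to $X^*$
without its $i$th column. It shows that $R_i$ is spread with probability at
least $1-c/n$. Since $R_i$ is independent of $x_i$, Lemma~\ref{lm:quad},
\eqref{eq:row} and~\eqref{eq:norm} give
\[
\PP\left[\|G_{i,\cdot}\|>n^{20}\right]\le ck^{-1/4}.
\]
By Proposition~\ref{pr:spread} with $(Z,S,B)=(X,A,-zI)$, the matrix $G$ is also
spread with probability at least $1-c/n$. If it is spread and $\|G\|>n^{34}$,
then $k$ of its rows have norm greater than $n^{20}$. By Markov's inequality,
\begin{equation}\label{eq:G}
\PP\left[\|G\|>n^{34}\right]\le\frac cn+\frac Nk\,ck^{-1/4}\le cn^{-1/8}.
\end{equation}

In general, for each value of $X$, the inverses exist for all but finitely many
$z$. By Fubini's theorem, they exist almost surely for almost every $z$. Choose
such a point $z_n$ with $|z_n-z|\le n^{-35}$. The estimates above use only upper
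bounds on $|z|$ and $1/|z|$, so~\eqref{eq:G} holds at $z_n$. The event
in~\eqref{eq:sn} implies $s_{N-1}(XAX^*-z_n)\le2n^{-35}<n^{-34}$, and
\eqref{eq:sn} follows.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{The approach: log potential at a single scale}

From now on,
\[
A=J,\qquad B=-zJ^*,\qquad M=X^*X+B,\qquad t=n^{-1/10}.
\]
Let $\lambda_0,\dots,\lambda_{n-1}$ be the eigenvalues of $JX^*X$, and put
\[
U_n(z,s)=-\frac1{2n}\log\det(MM^*+s^2),\qquad s\ge0 .
\]
As $J$ is unitary and $JM=JX^*X-z$, we have
$U_n(z,0)=-n^{-1}\sum_j\log|\lambda_j-z|$. The matrices $JX^*X$ and $XJX^*$ have
the same non-zero eigenvalues, with the same multiplicities. Hence, for
$\varphi\in C_{\mathrm c}^\infty(\CC)$,
\begin{equation}\label{eq:girko}
\gamma_n\int\varphi\,d\mu_n+(1-\gamma_n)\varphi(0)
=\frac1n\sum_j\varphi(\lambda_j)
=-\frac1{2\pi}\int\Delta\varphi(z)\,U_n(z,0)\,dz .
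\end{equation}
We shall replace $U_n(z,0)$ with $U_n(z,t)$, and then integrate by parts. These
two steps involve, respectively, the quantities
\[
h_n(z)=\frac tn\,\EE\tr(MM^*+t^2)^{-1}
\qquad\text{and}\qquad
Y_n(z)=\frac1n\tr BM^*(MM^*+t^2)^{-1}.
\]
The following proposition is proven in Section~\ref{sec:res}.

\begin{proposition}\label{pr:res}
Let Assumption~\ref{a1} hold.
\begin{enumerate}
\item[(i)] Uniformly for $z\ne0$ in a bounded set,
$h_n(z)\le1/(2|z|)+\cO(t^2)$ and $\EE|Y_n(z)|=\cO(1)$.
\item[(ii)] For each $z\ne0$, $\EE|Y_n(z)-(1-\gamma+\gamma F(|z|))|\to0$.
\end{enumerate}
\end{proposition}

\subsection{Step 1: regularization}

Let $\cK$ be a disc containing the support of $\varphi$. Write $s_j=s_j(M)$, and
\[
\delta_n(z)=U_n(z,0)-U_n(z,t)=\frac1{2n}\sum_j\log(1+t^2/s_j^2)\ \ge0 .
\]
We show that
\begin{equation}\label{eq:delta}
\EE\int_\cK\delta_n(z)\,dz\longrightarrow0 .
\end{equation}
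Let $\cE_z=[s_{n-1}(M)\ge n^{-38}]$. For $u\ge0$, the inequality
$\log(1+u)\le u$ can be rewritten as $\log(1+u)\le(1+\log(1+u))\,u/(1+u)$.
Taking $u=t^2/s_j^2$, we obtain, with an absolute constant $c$,
\[
\EE\left[\delta_n(z)\mathbf 1_{\cE_z}\right]
\le c\log n\;\EE\,\frac1n\sum_j\frac{t^2}{s_j^2+t^2}
=c\,t\,h_n(z)\log n .
\]
By Proposition~\ref{pr:res}(i), the integral of this over $\cK$ is
$\cO(t\log n)$, which tends to zero.

On the other hand, $\PP[\cE_z^{\mathrm c}]\to0$ for each $z\ne0$,
by~\eqref{eq:sn}, \eqref{eq:norm} and the second identity in~\eqref{eq:ids}.
Thus $\int_\cK\PP[\cE_z^{\mathrm c}]\,dz\to0$. By the Cauchy--Schwarz
inequality, \eqref{eq:delta} will follow if $\EE\int_\cK\delta_n^2\,dz$ is
bounded. Since $\frac12\log(s^2+t^2)\le s$ and
$\|M\|_1\le\|X\|_\HS^2+n|z|$, we have
\[
\delta_n(z)\le\frac1n\sum_j\log^+\frac1{|\lambda_j-z|}
+\frac1n\|X\|_\HS^2+|z| .
\]
The function $\log^+(1/|z|)$ belongs to $L^2(\CC)$, and
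$\EE(n^{-1}\|X\|_\HS^2)^2\le\gamma_n^2\mom$. This proves~\eqref{eq:delta}.

\subsection{Step 2: identification of $\bmu$}

Since $\partial_zM=B/z$ and $\partial_zM^*=0$, we have
$\partial_zU_n(z,t)=-Y_n(z)/(2z)$. Recalling that
$\Delta=4\partial_z\partial_{\bar z}$, we get
\[
-\frac1{2\pi}\int\Delta\varphi(z)\,U_n(z,t)\,dz
=-\frac1\pi\int\partial_{\bar z}\varphi(z)\,\frac{Y_n(z)}z\,dz
\ \longrightarrow\
-\frac1\pi\int\partial_{\bar z}\varphi(z)\,\frac{1-\gamma+\gamma F(|z|)}z\,dz
\]
in $L^1(\PP)$, by Proposition~\ref{pr:res} and dominated convergence. By
rotational invariance, $F(|z|)/z=\int(z-\lambda)^{-1}\bmu(d\lambda)$ for almost
every $z$. The Cauchy--Pompeiu formula
$\varphi(\lambda)=-\pi^{-1}\int\partial_{\bar z}\varphi(z)(z-\lambda)^{-1}dz$
then shows that the limit equals
$(1-\gamma)\varphi(0)+\gamma\int\varphi\,d\bmu$.

In view of~\eqref{eq:girko} and~\eqref{eq:delta},
$\int\varphi\,d\mu_n\to\int\varphi\,d\bmu$ in probability for each
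$\varphi\in C_{\mathrm c}^\infty(\CC)$. Since $\bmu$ is a probability measure,
this extends to bounded continuous $\varphi$, and Theorem~\ref{th:main} is
proven.\qed

\section{Proof of Proposition~\ref{pr:res}}\label{sec:res}

In this section, $\cO(\cdot)$ is uniform for $z\ne0$ in a bounded set, and
$r=|z|$.

\subsection{An equation for the resolvent}

For a square matrix $T$ and $s>0$, put
$\cH(T,s)=\begin{bmatrix}T&-s\\ s&T^*\end{bmatrix}$. The product
$\cH(T,s)\cH(T,s)^*$ is block diagonal, with blocks $TT^*+s^2$ and $T^*T+s^2$.
Hence $\|\cH(T,s)^{-1}\|\le1/s$, and
\[
Q:=\cH(M,t)^{-1}=\begin{bmatrix}Q_{00}&Q_{01}\\Q_{10}&Q_{11}\end{bmatrix}
=\begin{bmatrix}
M^*(MM^*+t^2)^{-1}&t(M^*M+t^2)^{-1}\\
-t(MM^*+t^2)^{-1}&M(M^*M+t^2)^{-1}
\end{bmatrix}.
\]
Write $h=h_n(z)>0$, $d=n^{-1}\EE\tr Q_{00}$, and
$y=\EE Y_n(z)=n^{-1}\EE\tr BQ_{00}$. Then
\[
q:=\left[n^{-1}\EE\tr Q_{ij}\right]_{i,j=0}^1
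=\begin{bmatrix}d&h\\-h&\bar d\end{bmatrix},
\qquad
\gamma_n(I_2+q)^{-1}=\begin{bmatrix}a&-(\tau-t)\\ \tau-t&\bar a\end{bmatrix},
\]
where
\begin{equation}\label{eq:atau}
D=|1+d|^2+h^2,\qquad a=\frac{\gamma_n(1+\bar d)}D,\qquad
\tau=t+\frac{\gamma_nh}D .
\end{equation}

\begin{lemma}\label{lm:mp}
Let $\widetilde Q=\cH(B+a,\tau)^{-1}$. Then
$n^{-1}\|\EE Q-\widetilde Q\|_1=\cO(t^2)$. Moreover,
$\var Y_n(z)=\cO(1/(nt^2))$.
\end{lemma}

\begin{proof}
Let $V_i=I_2\otimes x_i^*\in\CC^{2n\times2}$, so that
$\cH(M,t)=\cH(B,t)+\sum_iV_iV_i^*$. Write $x=x_0$ and $V=V_0$. The matrix
$Q'=\cH(M-x^*x,t)^{-1}$ is independent of $x$, and
\begin{equation}\label{eq:resid}
Q'-Q=QVV^*Q' .
\end{equation}
This difference has rank at most $2$ and norm at most $2/t$, so
$\|Q'-Q\|_1\le4/t$. The same holds when any other row is removed. By the
Efron--Stein inequality, $Y_n(z)$ and the $n^{-1}\tr Q_{ij}$ have variances
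$\cO(1/(nt^2))$.

For a deterministic $T\in\CC^{n\times n}$, expanding the square gives
$\EE|xTx^*-n^{-1}\tr T|^2\le(\mom+2)\|T\|_\HS^2/n^2$. Apply this to the blocks
of $Q'$, for which $\|Q'_{ij}\|_\HS^2\le n/t^2$. Together with the previous
paragraph, this shows that
\[
\Xi:=V^*Q'V-q\qquad\text{satisfies}\qquad\EE\|\Xi\|^2=\cO(1/(nt^2)).
\]

Put $P=\gamma_n(I_2+q)^{-1}\otimes I_n$, so that
$\widetilde Q=(\cH(B,t)+P)^{-1}$. By~\eqref{eq:resid}, $Q'V=QV(I_2+q+\Xi)$.
Multiplying on the right by $N(I_2+q)^{-1}V^*=nV^*P$, we get
\[
nQ'VV^*P=NQVV^*+nQV\Xi V^*P .
\]
We take expectations. By independence, $n\EE[Q'VV^*]=\EE Q'$. Since the rows are
exchangeable, $N\EE[QVV^*]=\EE[Q\sum_iV_iV_i^*]=I-(\EE Q)\cH(B,t)$. Rearranging
and multiplying on the right by $\widetilde Q$, we obtain
\[
\EE Q-\widetilde Q=\EE\left[Q-Q'+nQV\Xi V^*\right]P\widetilde Q .
\]
As $\tau\ge t$, the matrix $P\widetilde Q=I-\cH(B,t)\widetilde Q$ has norm
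$\cO(1/t)$. Also, $\|QV\Xi V^*\|_1\le2t^{-1}\|x\|^2\|\Xi\|$ and
$\EE\|x\|^4\le\mom$. By the Cauchy--Schwarz inequality,
$n^{-1}\|\EE Q-\widetilde Q\|_1=\cO(n^{-1/2}t^{-3})=\cO(t^2)$.
\end{proof}

\subsection{Proof of (i)}

Let $\av{\cdot}$ denote the mean over $\zeta$ on the circle $|\zeta|=r$, and put
\[
\rho=|a|^2+\tau^2,\qquad
W=|a-\zeta|^2+\tau^2=\rho+r^2-2\Re(\bar a\zeta),\qquad
\kappa=\av{1/W}.
\]
The matrix $-B$ is normal, and its eigenvalues are $n$ equally spaced points
$\zeta$ of this circle. Diagonalizing it splits $\widetilde Q$ into the
$2\times2$ blocks
\[
\cH(a-\zeta,\tau)^{-1}
=\frac1W\begin{bmatrix}\bar a-\bar\zeta&\tau\\-\tau&a-\zeta\end{bmatrix}.
\]
This function of $\zeta$ is bounded by $1/t$, and it is $t^{-2}$-Lipschitz by
the resolvent identity. So the averages over the $n$ points can be replaced with
$\av\cdot$ at a cost $\cO(1/(nt^2))=\cO(t^2)$. By Lemma~\ref{lm:mp},
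\begin{equation}\label{eq:sys}
h=\tau\kappa+\cO(t^2),\qquad
d=\av{\frac{\bar a-\bar\zeta}W}+\cO(t^2),\qquad
y=\av{\frac{-\zeta(\bar a-\bar\zeta)}W}+\cO(t^2).
\end{equation}
The mean of $(u-v\cos\theta)^{-1}$ over a period is $(u^2-v^2)^{-1/2}$ when
$u>|v|$. Hence
\begin{equation}\label{eq:kappa}
\kappa^{-2}=(\rho+r^2)^2-4r^2|a|^2=(r^2-\rho)^2+4r^2\tau^2 .
\end{equation}
The last mean in~\eqref{eq:sys} is real by symmetry, and
$2\Re(r^2-\bar a\zeta)=W+r^2-\rho$. Therefore
\begin{equation}\label{eq:y}
2y=1+(r^2-\rho)\kappa+\cO(t^2).
\end{equation}
By~\eqref{eq:kappa}, $\tau\kappa\le1/(2r)$ and $|r^2-\rho|\kappa\le1$. With the
variance bound of Lemma~\ref{lm:mp}, this proves~(i).

\subsection{Proof of (ii)}

Fix $z\ne0$. By the variance bound, it is enough to show that
$y\to1-\gamma+\gamma F(r)$.

First, $D$ stays in a compact subset of $(0,\infty)$. Indeed,
$|a|^2+(\tau-t)^2=\gamma_n^2/D$ by~\eqref{eq:atau}. If $D\to0$ or $D\to\infty$
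along a subsequence, then $\rho\to\infty$ or $\rho\to0$ respectively. In both
cases~\eqref{eq:sys} gives $h\to0$ and $d\to0$ (in the second case, because
$\av{\bar\zeta}=0$). Then $D\to1$, a contradiction. Next, dividing the first
equation of~\eqref{eq:sys} by $\tau\ge t$, we get
\[
\kappa=h/\tau+\cO(t)\le D/\gamma_n+\cO(t).
\]

Thus $d,h,y,D,a,\tau,\rho,\kappa$ are all bounded. Take any subsequence along
which they converge, and keep the same letters for the limits. As $\kappa$ is
bounded, \eqref{eq:kappa} shows that $(|a|,\tau)\ne(r,0)$, so the limit of $W$
does not vanish on the circle. Consequently, the limits satisfy~\eqref{eq:atau}
and \eqref{eq:sys}--\eqref{eq:y} with $t=0$ and $\gamma_n=\gamma$. They also
satisfy $\rho=\gamma^2/D$ and $\kappa\le D/\gamma$, whence
\begin{equation}\label{eq:ineq}
\rho\kappa\le\gamma .
\end{equation}
Now \eqref{eq:sys} gives $ad+\tau h+y=\av{W/W}=1$, while~\eqref{eq:atau} gives
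$a(1+d)+\tau h=\gamma$. Subtracting,
\[
y=1-\gamma+a .
\]
In particular, $a$ is real. It remains to show that $a=\gamma F(r)$.

\paragraph{Case $\tau=0$.}
Here $\rho=a^2$ and $\kappa=1/|r^2-a^2|$. If $r>|a|$, then $y=1$
by~\eqref{eq:y}. So $a=\gamma$, and~\eqref{eq:ineq} reads
$r^2\ge\gamma(\gamma+1)$. If $r<|a|$, then $y=0$. So $a=\gamma-1$,
and~\eqref{eq:ineq} reads $r^2\le(\gamma-1)^3/\gamma$, which forces $\gamma>1$.
In both situations, $a=\gamma F(r)$.

\paragraph{Case $\tau>0$.}
The relations $h=\tau\kappa$ and $\tau=\gamma h/D$ give $\kappa=D/\gamma$, that
is, $\rho\kappa=\gamma$. By~\eqref{eq:y},
\[
r^2\kappa=1-\gamma+2a\qquad\text{and}\qquad(\rho+r^2)\kappa=1+2a .
\]
By~\eqref{eq:kappa}, we have $(\rho+r^2)\kappa\ge1$, so $a\ge0$. We also have
$|r^2-\rho|\kappa<1$, so $0<y<1$, that is, $\gamma-1<a<\gamma$. Moreover
$a\ne0$, since $a=0$ would give $d=0$ in~\eqref{eq:sys} and $d=-1$
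in~\eqref{eq:atau}. Finally, multiplying the first equality
of~\eqref{eq:kappa} by $\kappa^2$, we get
\[
1=(1+2a)^2-\frac{4a^2(1-\gamma+2a)^2}{r^2},
\qquad\text{that is,}\qquad
r^2=\frac a{a+1}(1-\gamma+2a)^2=g(a).
\]
As $a\in(0\vee(\gamma-1),\gamma)$, this means that $a=g^{-1}(r^2)=\gamma F(r)$.

\medskip
Every limit point of $y$ therefore equals $1-\gamma+\gamma F(r)$, and
Proposition~\ref{pr:res} is proven.\qed

\begin{thebibliography}{99}
\small

\bibitem{Bai} Z.~D. Bai. Circular law.
\emph{Ann. Probab.}, 25:494--529, 1997.

\bibitem{BH} A.~Bose and W.~Hachem. Smallest singular value and limit eigenvalue
distribution of a class of non-Hermitian random matrices with statistical
application. arXiv:1812.07237.

\bibitem{BH2} A.~Bose and W.~Hachem. Spectral measure of empirical
autocovariance matrices of high dimensional Gaussian stationary processes.
arXiv:2110.08523.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
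\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CKMYZ} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan, and P.~Zhong.
Brown measures and spectral convergence for arbitrary GUE polynomials.
arXiv:2611.12785.

\bibitem{CTV} K.~P. Costello, T.~Tao, and V.~Vu. Random symmetric matrices are
almost surely nonsingular. \emph{Duke Math. J.}, 135:395--413, 2006.

\bibitem{FZ} J.~Feinberg and A.~Zee. Non-Hermitian random matrix theory: method
of Hermitian reduction. \emph{Nuclear Phys. B}, 504:579--608, 1997.

\bibitem{Gi} V.~L. Girko. The circular law.
\emph{Teor. Veroyatnost. i Primenen.}, 29:669--679, 1984.

\bibitem{Go} F.~G\"otze. Asymptotic expansions for bivariate von Mises
functionals. \emph{Z. Wahrsch. Verw. Gebiete}, 50:333--355, 1979.

\bibitem{Han} Y.~Han. Universality of Brown measure convergence for non-Gaussian
matrix polynomials with adjoints. arXiv:2611.20657.

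\bibitem{HanSong} Y.~Han and Z.~Song. A new second-moment method for spectral
measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

\bibitem{LPRT} A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann.
Smallest singular value of random matrices and geometry of random polytopes.
\emph{Adv. Math.}, 195:491--523, 2005.

\bibitem{NT} M.~A. Nowak and W.~Tarnowski. Spectra of large time-lagged
correlation matrices from random matrix theory. arXiv:1612.06552.

\bibitem{Ro} B.~A. Rogozin. On evaluating the concentration functions.
\emph{Teor. Veroyatnost. i Primenen.}, 6:103--105, 1961.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and
invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{SB} J.~W. Silverstein and Z.~D. Bai. On the empirical distribution of
eigenvalues of a class of large dimensional random matrices.
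\emph{J. Multivariate Anal.}, 54:175--192, 1995.

\bibitem{V} R.~Vershynin. Invertibility of symmetric random matrices.
\emph{Random Structures Algorithms}, 44:135--182, 2014.

\bibitem{YY} J.~Yao and W.~Yuan. On eigenvalue distributions of large
auto-covariance matrices. arXiv:2011.09165.

\end{thebibliography}

\end{document}
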